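\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\Trop{Trop}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}

\title{Obstructions to amoebas of maximal volume\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

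\begin{document}
\maketitle

\begin{abstract}
\noindent The amoeba of an $n$-dimensional variety in $(\C^*)^{2n}$ has volume at most $\pi^{2n}\alpha/2$, where $\alpha$ is the self-intersection number of the variety. Harnack curves attain this bound, and Mikhalkin asked whether it can be attained for $n\geq2$. We give a negative answer, for every $n\geq 2$, for all varieties in $\P^{2n}$ that meet the coordinate subspaces properly, with no smoothness or reality assumption. This follows from a general obstruction obtained from a monodromy loop. For $n\geq3$, we give a second obstruction that needs only one branch of the variety at infinity.
\end{abstract}

\section*{Introduction}

The amoeba of a variety in a complex torus is its image under the coordinatewise logarithm of the absolute value. Passare and Rullg{\aa}rd \cite{PR04} bounded the area of the amoeba of a plane curve by $\pi^2$ times the area of its Newton polygon. The bound is attained for every polygon, and Mikhalkin and Rullg{\aa}rd \cite{MR01} identified the extremal curves as the possibly singular Harnack curves, a class introduced in \cite{Mik00}.

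The natural setting in higher dimensions is an $n$-dimensional variety in $(\C^*)^{2n}$. Its amoeba has finite volume \cite{MN13}, and Mikhalkin \cite{Mik17} proved that the volume is at most $\pi^{2n}\alpha/2$, where $\alpha$ is the self-intersection number. He asked whether equality can hold for $n\geq2$. Nisse \cite{Nis26b} showed that an extremal variety would have a two-to-one amoeba map and could not be real. The existence of such a variety is listed as open in \cite{Nis26a}.

In this paper, we answer the question for projective varieties that meet the coordinate subspaces properly, the analogues of plane curves with a full Newton triangle. For every $n\geq2$, the amoeba map of such a variety of degree $d$ has at least four preimages over some open set, and the volume is strictly less than $\pi^{2n}d^2/2$ (Theorem~\ref{thm:proj}). More generally, a two-to-one amoeba map forces curves with centrally symmetric tropicalization to be Zariski dense in a component of the variety or of its boundary (Theorem~\ref{thm:main}). For $n\geq 3$, we also exclude every variety having one finite transverse branch at infinity, whatever its tropicalization (Theorem~\ref{thm:branch}). Varieties that escape both obstructions are not treated here, so we do not settle the question in full generality.

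Section~\ref{sec:background} fixes notation and recalls the volume bound. Section~\ref{sec:tools} studies fibers of the amoeba map in the torus and at its boundary. The two obstructions are proved in Section~\ref{sec:obstructions} and applied in Section~\ref{sec:examples}.

\section{Background on amoebas}\label{sec:background}

Let $T=(\C^*)^{2n}$, let $S=(S^1)^{2n}\subset T$, and let $X\subset T$ be a closed subvariety of pure dimension $n$. Products, quotients and exponentials of vectors are taken coordinatewise. We write $X^c$ for the complex conjugate of $X$.

\begin{Def}
The {\bf amoeba} $\A(X)\subset\R^{2n}$ is the image of $X$ under the proper map
\[
\Log(z)=(\log|z_1|,\dots,\log|z_{2n}|).
\]
We write $N(x)$ for the number of points of $X$ over $x\in\R^{2n}$. The {\bf self-intersection number} $\alpha=\alpha(X)$ is the number of points of $X\cap\eps X^c$ for generic $\eps\in T$.
\end{Def}

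The tropical variety $\Trop(X)$ is the closure of the set of valuations of Puiseux series points of $X$. For a curve, it consists of the rays spanned by the vectors $(\ord_p z_j)_j$, where $p$ runs over the punctures of the normalization. By \cite[\S3.6]{MSbook}, generic intersection numbers depend only on weighted tropical varieties. These agree for $X$ and $X^c$, so $X\cap\eps X$ also has $\alpha$ points for generic $\eps$.

We call a subset of $\R^{2n}$ semialgebraic when its image under $\exp$ is, and use the dimension theory of such sets \cite{BCR}. Since $S$ is totally real, a complex variety of dimension $k$ meets $S$ in a set of real dimension at most $k$.

A point $x$ is {\bf regular} if every point of $X$ over it is smooth and is not critical for $\Log|_X$. The other points form a closed semialgebraic set of dimension less than $2n$, and $N$ is locally constant on the regular points. Suppose that $W\subset\R^{2n}$ is open and connected, and that $U$ is open and closed in $X\cap\Log^{-1}(W)$. A complex analytic space has a fundamental class \cite{BH61}, so the proper map $U\to W$ has a {\bf degree}. It equals the sum of the signs of the Jacobian at the points of $U$ over any regular point of $W$. In particular, a point $z$ that is isolated in its fiber has a local degree $\deg(z)$.

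We include the proof of the volume bound because we need its case of equality.

\begin{Thm}[\cite{Mik17}]\label{thm:bound}
We have $\Vol\A(X)\leq\pi^{2n}\alpha/2$, and $N(x)$ is even for regular $x$. If equality holds, then
\begin{itemize}
\item[{\rm (E1)}] $N(x)\leq2$ for every regular $x$, and
\item[{\rm (E2)}] for almost every $\eps\in S$, every $z\in X\cap\eps X^c$ satisfies $z=\eps\bar z$.
\end{itemize}
\end{Thm}

\begin{proof}
Put $\omega_j=dz_j/z_j$. On the smooth locus of $X$, only the terms of type $(n,n)$ survive in $\bigwedge_j(\omega_j+\bar\omega_j)/2$ and in $\bigwedge_j(\omega_j-\bar\omega_j)/2i$, so these two forms agree. They are $\bigwedge_j d\log|z_j|$ and $\bigwedge_j d\arg z_j$. Integrating their absolute values gives
\[
\int_{\R^{2n}}N(x)\,dx=\int_{(\R/\pi\Z)^{2n}}\#\{z\in X~|~z=e^{2i\theta}\bar z\}\,d\theta\ \leq\ \pi^{2n}\alpha,
\]
because the points counted on the right lie in $X\cap e^{2i\theta}X^c$. Hence the amoeba has finite volume, and $\Log|_X$ has degree zero. So $N$ is even at regular points, and the left side is at least $2\Vol\A(X)$. Equality in the two estimates gives (E1) and (E2).
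\end{proof}

We say that $X$ has {\bf maximal volume} if $\alpha>0$ and equality holds in Theorem~\ref{thm:bound}.

\begin{Example}\label{ex:poly}
Fix distinct real numbers $t_0,\dots,t_{2n}$, and let $X$ consist of the points $[f(t_0):\dots:f(t_{2n})]\in T\subset\P^{2n}$, where $f\in\C[t]$ has degree at most $n$. This is a linear space with $\alpha=1$. The values $|f(t_j)|^2$ determine the real polynomial $|f(t)|^2$. Thus a generic fiber arises by conjugating a subset of the roots of $f$, and has $2^n$ points. If the $t_j$ are general complex numbers, this symmetry disappears. Theorem~\ref{thm:proj} shows that, for $n\geq2$, some regular fiber still has at least four points.
\end{Example}

\section{Fibers and compactification}\label{sec:tools}

\subsection{Infinite fibers and the signed product}

For a subvariety $V$ of any complex torus, let $Z(V)$ be the Zariski closure of the set of points that are not isolated in their fiber of $\Log|_V$. The tropical variety restricts this set.

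\begin{Lemma}\label{lem:symmetric}
Every point of $V$ that is not isolated in its fiber lies on an irreducible curve $F\subset V$ with $\Trop(F)=-\Trop(F)$. In particular, $Z(V)$ is empty if $\Trop(V)$ contains no line through the origin.
\end{Lemma}

\begin{proof}
By curve selection, the point is an endpoint of a nonconstant analytic semialgebraic arc in the fiber, say over $x$. The Zariski closure of the arc is an irreducible curve $F$. The antiholomorphic involution $\sigma(z)=e^{2x}/\bar z$ fixes the arc pointwise, so $\sigma(F)=F$. It lifts to the smooth projective model of $F$, where $\ord_{\sigma(p)}z_j=-\ord_pz_j$ for all $p$ and $j$.
\end{proof}

Over an open set $\Omega\subset\R^{2n}$ on which the fibers of $\Log|_X$ are finite, define
\begin{equation}\label{eq:Phi}
\Phi:\Omega\to S,\qquad \Phi(x)=\prod_{z\in X,\ \Log z=x}\left(\frac{z}{|z|}\right)^{\deg(z)}.
\end{equation}
For plane curves, such signed sums of arguments give the gradient of the Ronkin function, which is the main tool of \cite{PR04}.

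\begin{Lemma}\label{lem:Phi}
If {\rm (E1)} holds, then $\Phi$ is continuous.
\end{Lemma}

\begin{proof}
Let $p_1,\dots,p_r$ be the points over $x\in\Omega$, and choose small disjoint neighborhoods $U_1,\dots,U_r$ of them. By properness, these contain the fiber over every $x'$ near $x$. The local degrees of the points of $U_k$ over $x'$ add up to $\deg(p_k)$. Counting points over a regular value near $x'$ shows that the absolute values of all local degrees over $x'$ add up to at most two. Hence $\Phi(x')/\Phi(x)$ is a product of at most two factors of the form $\bigl((z/|z|)/(p_k/|p_k|)\bigr)^{\pm1}$ with $z\in U_k$. These tend to $1$ as the $U_k$ shrink.
\end{proof}

\subsection{Pairs of points approaching the boundary}

Choose a toric variety with dense torus $T$, and let $\overline X$ be the closure of $X$ in it. For a cone $\tau$ of its fan, let $O_\tau=T/T_\tau$ be the corresponding orbit and put $X_\tau=\overline X\cap O_\tau$. We call the compactification {\bf admissible} if $\overline X$ is compact and
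\begin{equation}\label{eq:proper}
\dim X_\tau\leq n-\dim\tau\qquad\text{whenever $X_\tau\neq\emptyset$.}
\end{equation}
Any rational fan with support $\Trop(X)$ gives an admissible compactification; see \cite{Tev07} and \cite[\S6.4]{MSbook}.

\begin{Prop}\label{prop:boundary}
Assume {\rm (E1)}. Let $z^{(k)}\neq w^{(k)}$ be points of $X$ over a common regular value, for $k=1,2,\dots$. Suppose that they converge to points $p$ and $p'$ of $X_\tau$, where $\tau\neq\{0\}$. Then either $p=p'$, or both points lie in $Z(X_\tau)$.
\end{Prop}

\begin{proof}
Both limits lie in $K=\overline X\cap Sp$, which is a fiber of the amoeba map of $X_\tau\subset O_\tau$. Suppose that $p\neq p'$ and that one of them, say $p$, is isolated in $K$. Choose disjoint open sets $U\ni p$ and $U'\supset K\setminus\{p\}$.

Let $\chi_1,\dots,\chi_r$ be monomials generating the coordinate ring of the affine chart of $\tau$. The sets
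\[
\bigl\{y~\big|~\bigl||\chi_j(y)|-|\chi_j(p)|\bigr|<\delta\ \text{ for all } j\bigr\}
\]
form a basis of neighborhoods of $Sp$. For small $\delta$, such a set meets $\overline X$ inside $U\cup U'$. Its intersection with $T$ is $\Log^{-1}(W)$, where $W$ is open and convex. Since $p\notin T$, the set $W$ is unbounded, so it has infinite volume and is not contained in $\A(X)$. Therefore $X\cap U\cap\Log^{-1}(W)\to W$ has degree zero.

For large $k$, the fiber through $z^{(k)}$ lies over $W$ and equals $\{z^{(k)},w^{(k)}\}$. Exactly one of these points is in $U$, so the degree is $\pm1$. This is a contradiction.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

Our first obstruction comes from the observation that, for $\eps\in S$, any solution of $z=\eps w$ with $z,w\in X$ is a pair of points in one fiber of the amoeba map. The argument has three steps.
\begin{enumerate}
\item Choose a noncontractible circle in $S$ along which such a solution stays in the torus.
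\item Follow the solution around the circle until it returns to its starting point.
\item Under (E1), identify $\eps^{\pm1}$ with the value of $\Phi$ along this loop, and compare winding numbers.
\end{enumerate}
The second obstruction, in Section~\ref{sec:branch}, is local at infinity and also uses (E2).

\subsection{Monodromy of pairs}\label{sec:monodromy}

We first look at a curve, where the first step must fail.

\begin{Example}\label{ex:line}
The line $X=\{1+z_1+z_2=0\}$ has maximal volume. The solution of $z=\eps w$ with $z,w\in X$ is
\[
w=\left(\frac{\eps_2-1}{\eps_1-\eps_2},\ \frac{1-\eps_1}{\eps_1-\eps_2}\right).
\]
It leaves the torus on the circles $\eps_1=1$, $\eps_2=1$ and $\eps_1=\eps_2$. These are the circles $S\cap T_\rho$ for the three rays $\rho$ of $\Trop(X)$, and every noncontractible loop in $S$ meets one of them. For $n\geq2$, the corresponding circles have codimension at least three.
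\end{Example}

\begin{Thm}\label{thm:main}
Let $n\geq2$ and $\alpha(X)>0$, and fix an admissible compactification. Suppose that
\[
\dim Z(X)\leq n-1\qquad\text{and}\qquad \dim Z(X_\rho)\leq n-2\quad\text{for every ray }\rho.
\]
Then $N\geq4$ on a nonempty open set. In particular, $X$ does not have maximal volume.
\end{Thm}

\begin{proof}
Since $N$ is even and locally constant on the regular points, it suffices to derive a contradiction from (E1).

Let $C\subset Z(X)$ be the semialgebraic set of points that are not isolated in their fibers. It has real dimension at most $2n-2$, and the nonempty fibers of $\Log|_C$ have positive dimension. Hence the closure $\Gamma$ of $\Log(C)$ has dimension at most $2n-3$. By general position, $\Omega=\R^{2n}\setminus\Gamma$ is simply connected. The fibers over $\Omega$ are finite, so Lemma~\ref{lem:Phi} gives a continuous map $\Phi:\Omega\to S$.

Let $E$ be the set of all $\eps\in S$ with at least one of the following properties:
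\begin{itemize}
\item[(a)] $\eps^2=1$, or $\eps\in T_\rho$ for a ray $\rho$;
\item[(b)] $\eps Z(X_\rho)$ meets $Z(X_\rho)$ for a ray $\rho$;
\item[(c)] $\eps X_\tau$ meets $X_\tau$ for a cone $\tau$ of dimension at least two;
\item[(d)] $\eps=z/w$ for some $z,w\in X$ with $\Log z=\Log w\in\Gamma$.
\end{itemize}
We claim that the semialgebraic set $E$ has dimension at most $2n-2$. For (a), this holds because $n\geq2$. For a subvariety $V\subset O_\tau$, the set of $\eps\in T$ such that $\eps V$ meets $V$ has complex dimension at most $2\dim V+\dim\tau$. This is at most $2n-3$ in (b), and at most $2n-\dim\tau$ in (c) by \eqref{eq:proper}.

For (d), recall that each fiber has only finitely many isolated points. Hence the pairs $(z,w)$ with neither point in $C$ form a set of dimension at most $\dim\Gamma$, and those with exactly one point in $C$ form a set of dimension at most $\dim C$. If both points are in $C$, then $\eps$ lies in the image of $Z(X)\times Z(X)$, which has complex dimension at most $2n-2$. This proves the claim.

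Let $E'\subset S$ consist of the quotients $z/w$ of two points of $X$ over a nonregular point of $\Omega$. The fibers there are finite, so $\dim E'\leq2n-1$. Consequently, for generic $\eps_2,\dots,\eps_{2n}\in S^1$, the circle
\[
\eps(s)=(s,\eps_2,\dots,\eps_{2n}),\qquad |s|=1,
\]
misses $E$ and meets $E'$ in finitely many points.

Since $\alpha>0$, the map $X\times X\to T$ given by $(z,w)\mapsto z/w$ is dominant. For a generic choice as above, there is therefore an irreducible curve in $X\times X$ on which $z_j=\eps_jw_j$ for $j\geq2$ and $s=z_1/w_1$ is nonconstant. Let $Y$ be its smooth projective model. The preimage of the unit circle under $s:Y\to\P^1$ is an oriented graph with equal indegree and outdegree at each vertex. It thus contains a closed path $\gamma$ that covers the circle $c\geq1$ times, so that
\begin{equation}\label{eq:winding}
\frac1{2\pi i}\int_\gamma\frac{ds}{s}=c.
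\end{equation}
At all but finitely many points of $\gamma$, the points $z$ and $w$ lie in $X$ and $\eps(s)\notin E\cup E'$. There they are distinct and lie over a common regular value.

Next we show that $z$ and $w$ stay in $X$ along all of $\gamma$. Both extend to maps $Y\to\overline X$, and the relation $z=\eps(s)w$ holds on $\gamma$ by continuity. So if one of them leaves $X$ at some point of $\gamma$, then both lie in the same $X_\tau$ with $\tau\neq\{0\}$. If $\dim\tau\geq2$, then $\eps(s)$ satisfies (c). If $\tau$ is a ray, Proposition~\ref{prop:boundary} shows that $\eps(s)$ satisfies (a) or (b). All of these contradict $\eps(s)\notin E$.

It follows from (d) that $x=\Log z=\Log w$ traces a loop in $\Omega$. At all but finitely many points of $\gamma$, the fiber over $x$ is regular and equals $\{z,w\}$. The two local degrees are opposite, so
\[
\Phi(x)=(z/w)^{\pm1}=\eps(s)^{\pm1}.
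\]
By continuity, this holds on all of $\gamma$. The sign is constant because $\eps(s)^2\neq1$. By \eqref{eq:winding}, the first coordinate of $\Phi$ has winding number $\pm c\neq0$ along a loop in $\Omega$. This is impossible, since $\Omega$ is simply connected.
\end{proof}

By Lemma~\ref{lem:symmetric}, the hypotheses can be verified on tropical varieties.

\begin{Cor}\label{cor:trop}
Let $n\geq2$ and $\alpha(X)>0$. Suppose that, for some admissible compactification, neither $\Trop(X)$ nor any $\Trop(X_\rho)$ with $\rho$ a ray contains a line through the origin. Then $N\geq4$ on a nonempty open set, and $X$ does not have maximal volume.
\end{Cor}

\subsection{One branch at infinity}\label{sec:branch}

When the tropical variety contains many lines, Corollary~\ref{cor:trop} gives no information. For $n\geq3$, we can instead use a power series expansion at a single boundary point.

\begin{Def}
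The variety $X$ has a {\bf finite transverse branch} if, after a monomial automorphism of $T=(\C^*)^n\times(\C^*)^n$, it contains the points
\begin{equation}\label{eq:branch}
z(u)=\bigl(u,\ c\,e^{h(u)}\bigr)
\end{equation}
for all small $u\in(\C^*)^n$. Here $c\in(\C^*)^n$, and $h:(\C^n,0)\to(\C^n,0)$ is a holomorphic germ with an isolated zero at the origin.
\end{Def}

\begin{Thm}\label{thm:branch}
If $n\geq3$ and $X$ has a finite transverse branch, then $X$ does not have maximal volume.
\end{Thm}

Let $A=dh(0)$, with columns $A_1,\dots,A_n$. The proof rests on two lemmas about the trigonometric polynomial
\[
P(\theta)=\det\bigl(\im(A_1e^{i\theta_1}),\dots,\im(A_ne^{i\theta_n})\bigr),\qquad\theta\in\R^n.
\]
The first is a local form of the principle of Kummer and Shamovich \cite{KS20} that a real fibered map between smooth varieties is unramified at real points.

\begin{Lemma}\label{lem:P}
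If {\rm (E2)} holds, then $P$ is not identically zero.
\end{Lemma}

\begin{proof}
Write $\bar h(u)=\overline{h(\bar u)}$ and consider the holomorphic germ
\[
f_\theta(r)=\frac{h(e^{i\theta}r)-\bar h(e^{-i\theta}r)}{2i},\qquad r\in\C^n.
\]
For real $\theta$, it maps real points to real points, and $\det df_\theta(0)=P(\theta)$.

We first check that $f_\theta$ has an isolated zero for almost every real $\theta$. For a nonempty set $I\subset\{1,\dots,n\}$, consider the small pairs $(u,v)$ with $h(u)=\bar h(v)$ such that $u$ and $v$ both have support $I$. Since $\bar h$ is finite, they form an analytic set of dimension at most $|I|$. Hence the map $(u,v)\mapsto(u_j/v_j)_{j\in I}$ has discrete fibers outside a countable union of locally analytic sets of dimension less than $|I|$. This union meets $(S^1)^I$ in a set of measure zero. A curve of zeros of $f_\theta$ would give, for some $I$, a nondiscrete fiber over $(e^{2i\theta_j})_{j\in I}$. This proves the assertion.

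Fix such a $\theta$. The germ $(\theta',r)\mapsto(\theta',f_{\theta'}(r))$ at $(\theta,0)$, with $\theta'$ complex, is finite and hence open on a neighborhood of that point. We claim that $r$ is real whenever $r$ is small and $y=f_\theta(r)$ is real. Otherwise, for all real $(\theta',y')$ near $(\theta,y)$, the equation $f_{\theta'}(r')=y'$ has a nonreal solution $r'$ near $r$. For almost all of these, no coordinate of $r'$ vanishes. Then $z=z(e^{i\theta'}r')$ and $w=z(e^{i\theta'}\overline{r'})$ are distinct points of $X$, and
\[
\eps=z/\bar w=\bigl(e^{2i\theta'},\ (c/\bar c)\,e^{2iy'}\bigr)\in S.
\]
Thus $z\in X\cap\eps X^c$ and $z\neq\eps\bar z$ for a set of $\eps$ of positive measure, contrary to (E2).

Now let $b\in\R^n$ be nonzero. Take a branch of the curve $f_\theta^{-1}(\C b)$ at the origin, and choose a coordinate $t$ on its normalization with $f_\theta(r(t))=t^kb$. By the claim, $r(t)$ is real whenever $t^k$ is real. So complex conjugation preserves the branch and lifts to an antiholomorphic involution of the $t$-disk. The fixed set of this involution is one smooth arc and contains the $k$ lines on which $t^k$ is real. Therefore $k=1$ and $b=df_\theta(0)\,r'(0)$. As $b$ was arbitrary, $P(\theta)\neq0$.
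\end{proof}

\begin{Lemma}\label{lem:four}
Suppose that $n\geq3$ and $P$ is not identically zero. Then there are radii $\rho_j>0$ such that the map $u\mapsto\re(Au)$ on the torus $\{|u_j|=\rho_j\}$ takes some value at four distinct noncritical points.
\end{Lemma}

\begin{proof}
Put $A_j^{+}=A_j$ and $A_j^{-}=\bar A_j$. For a sign vector $s$, the coefficient of $e^{is\cdot\theta}$ in $P$ is a nonzero multiple of $D_s=\det(A_1^{s_1},\dots,A_n^{s_n})$. Choose $s$ with $D_s\neq0$, let $B$ be the corresponding matrix, and put $G=B^{-1}\bar B$. Changing the signs in a set $I$ multiplies $D_s$ by the principal minor of $G$ indexed by $I$.

Since $G\bar G$ is the identity, $G_{1k}G_{k1}\neq0$ for some $k$. Hence some principal minor of $G$ of size one or two is nonzero. Because $n\geq3$, this gives $s'\neq\pm s$ with $D_{s'}\neq0$. After renumbering, $s_1s_2\neq s_1's_2'$. As $D_{-s}=\bar D_s$, a generic choice of $\theta_3,\dots,\theta_n$ gives vectors $b_j=\im(A_je^{i\theta_j})$ with
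\begin{equation}\label{eq:twodets}
\det(A_1,A_2,b_3,\dots,b_n)\neq0\qquad\text{and}\qquad\det(A_1,\bar A_2,b_3,\dots,b_n)\neq0.
\end{equation}

For $j=1,2$, let $a_j\in\C^2$ be the image of $A_j$ under a real projection with kernel spanned by $b_3,\dots,b_n$, and put $L_j(u_j)=\re(a_ju_j)\in\R^2$. The quadratic form $L_jL_j^{T}$ factors as $(\xi\cdot a_j)(\xi\cdot\bar a_j)$. By \eqref{eq:twodets}, the two forms are not proportional and their sum is positive definite. Diagonalize them simultaneously. After rotating or reflecting each $u_j$-plane, we have $L_j=\diag(\lambda_j,\mu_j)$ with nonnegative entries, and we may assume $\lambda_1\mu_2>\lambda_2\mu_1$. Choose $\rho_1,\rho_2$ so that
\[
p=\frac{\rho_2\lambda_2}{\rho_1\lambda_1}<1\qquad\text{and}\qquad q=\frac{\rho_1\mu_1}{\rho_2\mu_2}<1.
\]
In angular coordinates, the equation $L_1(u_1)+L_2(u_2)=0$ reads
\[
\cos\varphi_1+p\cos\varphi_2=0,\qquad q\sin\varphi_1+\sin\varphi_2=0.
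\]
It has four solutions, given by the choices of signs in
\[
\sin\varphi_1=\pm\sqrt{\frac{1-p^2}{1-p^2q^2}},\qquad\cos\varphi_2=\pm\sqrt{\frac{1-q^2}{1-p^2q^2}}.
\]
At each of them, the Jacobian is $-(1-p^2q^2)\sin\varphi_1\cos\varphi_2\neq0$. Hence the system
\[
\re(A_1u_1)+\re(A_2u_2)-\sum_{j\geq3}t_jb_j=0,\qquad |u_1|=\rho_1,\quad|u_2|=\rho_2,\quad t_j\in\R,
\]
has four nondegenerate solutions. For $j\geq3$, set $u_j=Re^{i(\theta_j+t_j/R)}$. As $R\to\infty$, the function $\re(A_ju_j)-R\re(A_je^{i\theta_j})$ tends to $-t_jb_j$ in $C^1$ on compact sets. So the four solutions persist when $\rho_3=\dots=\rho_n=R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Suppose that $X$ has maximal volume. Then (E2) holds, and Lemmas~\ref{lem:P} and~\ref{lem:four} provide radii $\rho_j$ and a value $y$ taken by $\re(Au)$ at four noncritical points. On this torus, $\delta^{-1}\re h(\delta u)$ tends to $\re(Au)$ in $C^1$ as $\delta\to0$. So $\re h(\delta u)=\delta y$ has four nondegenerate solutions for small $\delta>0$. By \eqref{eq:branch},
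\[
\Log z(\delta u)=\bigl(\log\delta\rho_1,\dots,\log\delta\rho_n,\ \Log c+\re h(\delta u)\bigr).
\]
We obtain four points in one fiber, at each of which $\Log$ is a local diffeomorphism on the branch. Thus $N\geq4$ on an open set, contrary to (E1).
\end{proof}

\begin{Remark}
Lemma~\ref{lem:four} fails for $n=2$. For $h(u)=(u_1+u_2,\ i(u_1-u_2))$, the map $\Log z(u)$ records $|u_1|$, $|u_2|$ and $u_1+\bar u_2$. Generically, two points share these data, since they determine a triangle up to reflection in one side.
\end{Remark}

\section{Applications and examples}\label{sec:examples}

We apply the first obstruction to projective varieties, and the second to a family for which the first does not apply.

\subsection{Varieties in projective space}

An $n$-dimensional variety in $\P^{2n}$ meets all coordinate subspaces properly exactly when none of its points has $n+1$ vanishing coordinates. Indeed, if it met $k\leq n$ coordinate hyperplanes in dimension greater than $n-k$, then it would meet their intersection with any $n+1-k$ others.

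\begin{Thm}\label{thm:proj}
Let $n\geq2$, and let $\overline X\subset\P^{2n}$ be a variety of pure dimension $n$ and degree $d$ that meets all coordinate subspaces properly. Then the amoeba map of $X=\overline X\cap T$ has at least four preimages over every point of some nonempty open set, and
\[
\Vol\A(X)\ <\ \frac{\pi^{2n}\alpha(X)}{2}\ =\ \frac{\pi^{2n}d^2}{2}.
\]
\end{Thm}

\begin{proof}
The compactification $\overline X$ is admissible. On an orbit of codimension $k\geq1$, we have $2(n-k)<2n-k$. So $\overline X$ meets a generic translate of its conjugate only in $T$, and B\'ezout's theorem gives $\alpha=d^2$.

Suppose that $F\subset X$ is a curve with $\Trop(F)=-\Trop(F)$. Take two punctures that span opposite rays, and let $v=(v_0,\dots,v_{2n})$ be the orders of the homogeneous coordinates at the first. The entries of $v$ are not all equal. The $j$th coordinate vanishes at the first limit point if $v_j>\min v$, and at the second if $v_j<\max v$. Thus each of the $2n+1$ coordinates vanishes at one of the two points. This is impossible, since each point has at most $n$ vanishing coordinates.

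For a curve in $X_\rho$, the same count involves $2n$ remaining coordinates, of which at most $n-1$ vanish at each point. By Lemma~\ref{lem:symmetric}, the sets $Z(X)$ and $Z(X_\rho)$ are empty, and Theorem~\ref{thm:main} applies.
\end{proof}

For $n=1$, the hypothesis says that the Newton polygon is the full triangle of size $d$. Harnack curves then give equality for every $d$, so the condition $n\geq2$ is sharp.

\subsection{Graphs of Blaschke products}

Let $n\geq3$, choose $a_{jk}\in\C$ with $0<|a_{jk}|<1$, and let $X\subset T$ be the closure of the graph of the functions
\[
y_j=\prod_{k=1}^n\frac{u_k-a_{jk}}{1-\bar a_{jk}u_k},\qquad j=1,\dots,n.
\]
The part of the graph over $|u_1|=\dots=|u_n|=1$ lies in a single fiber of the amoeba map. Hence $Z(X)=X$, and Theorem~\ref{thm:main} does not apply. Near $u=0$, the graph has the form \eqref{eq:branch} with $A=(\bar a_{jk}-1/a_{jk})_{j,k}$. Whenever this matrix is invertible, the branch is finite and transverse. Theorem~\ref{thm:branch} then shows that $X$ does not have maximal volume.

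\section{Conclusion}

Among projective varieties that meet the coordinate subspaces properly, only curves attain Mikhalkin's bound. The reason is that for $n\geq2$ the compact torus has room for a noncontractible loop along which a pair of points in one fiber avoids the boundary.

Our results also restrict any remaining candidate. A variety of maximal volume and dimension $n\geq3$ can have no finite transverse branch. In addition, arcs contracted by the amoeba map must be Zariski dense in one of its components or in a component of one of its boundary divisors. We do not know whether such a variety exists.

\begin{thebibliography}{10}

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, Berlin, 1998.

\bibitem{BH61}
A.~Borel and A.~Haefliger.
\newblock La classe d'homologie fondamentale d'un espace analytique.
\newblock {\em Bull. Soc. Math. France}, 89:461--513, 1961.

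\bibitem{KS20}
M.~Kummer and E.~Shamovich.
\newblock Real fibered morphisms and {U}lrich sheaves.
\newblock {\em J. Algebraic Geom.}, 29(1):167--198, 2020.

\bibitem{MSbook}
D.~Maclagan and B.~Sturmfels.
\newblock {\em Introduction to Tropical Geometry}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem{MN13}
F.~Madani and M.~Nisse.
\newblock On the volume of complex amoebas.
\newblock {\em Proc. Amer. Math. Soc.}, 141(4):1113--1123, 2013.

\bibitem{Mik00}
G.~Mikhalkin.
\newblock Real algebraic curves, the moment map and amoebas.
\newblock {\em Ann. of Math.}, 151(1):309--326, 2000.

\bibitem{Mik17}
G.~Mikhalkin.
\newblock Amoebas of half-dimensional varieties.
\newblock In {\em Analysis Meets Geometry}, Trends in Mathematics. Birkh\"auser, Cham, 2017.

\bibitem{MR01}
G.~Mikhalkin and H.~Rullg{\aa}rd.
\newblock Amoebas of maximal area.
\newblock {\em Internat. Math. Res. Notices}, 2001(9):441--451, 2001.

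\bibitem{Nis26a}
M.~Nisse.
\newblock The topology of the amoeba map and maximal volume.
\newblock \url{arXiv:2611.02496}, 2026.

\bibitem{Nis26b}
M.~Nisse.
\newblock On the volume of amoebas of complete intersections.
\newblock \url{arXiv:2611.20829}, 2026.

\bibitem{PR04}
M.~Passare and H.~Rullg{\aa}rd.
\newblock Amoebas, {M}onge--{A}mp\`ere measures, and triangulations of the {N}ewton polytope.
\newblock {\em Duke Math. J.}, 121(3):481--507, 2004.

\bibitem{Tev07}
J.~Tevelev.
\newblock Compactifications of subvarieties of tori.
\newblock {\em Amer. J. Math.}, 129(4):1087--1104, 2007.

\end{thebibliography}
\end{document}
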